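\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
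\newcommand{\fs}{\mathfrak s}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\Jst}{J^{\mathrm{st}}}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}

\title[Stevens' conjecture for Shimura curves]{On Stevens' conjecture for Shimura curves over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11G05, 11G50}

\begin{document}
\begin{abstract}
We determine the optimal curve in an isogeny class of elliptic curves parametrized by a tower of compact Shimura curves over a totally real field. It is the unique curve that minimizes the Faltings height corrected by the component groups at the primes where the quaternion algebra ramifies. We also show that Vatsal's theorem on \'etale isogenies of modular Jacobians extends to Shimura curves when few primes ramify, and that it fails in the tower of Shimura curves over $\Q$.
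\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
In this article we identify, inside its isogeny class, the elliptic curve which is optimally parametrized by a tower of Shimura curves. Some notation is needed for the statement. Let $F$ be a totally real field of degree $d$, and let $B$ be a quaternion division algebra over $F$ which is split at exactly one real place. Let $\Sigma$ be the set of finite primes at which $B$ ramifies, and let $R\subset B$ be an Eichler order of any level $\fm$ prime to $\Sigma$. Let $X$ be the Shimura curve over $F$ of level $\wh F^\times\wh R^\times$ and let $J$ be its Jacobian. When $F=\Q$, this is the curve usually called $X_0^D(M)$.

The curve $X$ is covered by the Shimura curves $X_U$, where $U$ runs over the open subgroups of $\wh R^\times$. As $U$ shrinks, the image of $H_1(X_U(\C),\Z)$ in $H_1(X(\C),\Z)$ becomes constant (Lemma~\ref{L:stable}). The limit is the homology of an abelian variety $\Jst$ over $F$, which we call the \emph{stable Jacobian}. The kernel of the isogeny $\Jst\to J$ is Cartier dual to the \emph{Shimura subgroup}, the group of classes in $\Pic^0(X)$ which die on some $X_U$. An elliptic curve over $F$ is \emph{stably optimal} if it is a quotient of $\Jst$ with connected kernel.

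For the modular curve $X_0(N)$ this construction gives the $X_1(N)$-optimal curve, since $X_1(N)$ dominates every unramified abelian congruence covering of $X_0(N)$. Stevens \cite[Conjecture II]{Ste} conjectured that this curve has the least Faltings height in its isogeny class. For Shimura curves the height has to be corrected. Let $h(A)$ be the Faltings height of an abelian variety $A$ over $F$, computed from its N\'eron model over $F$, and let $c_v(A)$ be the order of the geometric component group at $v$. Put
\[h_\Sigma(A)=h(A)-\frac1{2d}\sum_{v\in\Sigma}\log c_v(A).\]
For an elliptic quotient $E$ of $J$ and $v\in\Sigma$, the number $c_v(E)$ is the valuation of the minimal discriminant. Our main result is the following.

\begin{thmA}\label{T:A}
Let $E$ be a stably optimal elliptic curve. For every isogeny $\psi\colon E'\to E$ over $F$ with cyclic kernel, we have
\[h_\Sigma(E')\geq h_\Sigma(E)+\frac1{2d}\log\deg\psi.\]
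In particular, $E$ is the unique curve in its $F$-isogeny class at which $h_\Sigma$ is minimal.
\end{thmA}

No condition is imposed on $\deg\psi$, on the ramification of $F$, or on the reduction of $E$ at the primes dividing $\fm$. It follows that the stably optimal curve in a given class depends only on $\Sigma$, and not on the level, the parametrization or the split real place. The optimal quotient of $J$ itself differs from it by an isogeny whose degree divides the order of the Shimura subgroup (Corollary~\ref{C:classical}). We prove the inequality for quotients of any dimension (Theorem~\ref{T:main}), and obtain a similar characterization for abelian varieties with real multiplication (Corollary~\ref{C:RM}).

Call an isogeny \emph{\'etale} if it induces an \'etale morphism of N\'eron models. Applying the inequality to $\Jst$ itself leads to our second result.

\begin{thmA}\label{T:B}
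\begin{enumerate}
\item If $\#\Sigma\leq d$, then every \'etale isogeny onto $\Jst$ with cyclic kernel is an isomorphism. Consequently $\Jst\to J$ factors through every \'etale isogeny $J'\to J$ with cyclic kernel.
\item If $F=\Q$ and $3\notin\Sigma$, then for some level $\fm$ there is an \'etale isogeny onto $\Jst$ whose kernel is cyclic and non-trivial.
\end{enumerate}
\end{thmA}

For $J_0(N)$, statements of the type of Theorem~\ref{T:B}\,(1) are due to Vatsal \cite{Vat05}, under a semistability hypothesis and away from $2$. He deduced Stevens' conjecture for semistable curves up to an isogeny of $2$-power degree. The full conjecture for modular curves was proved recently by Chi, Liu and Nie \cite{CLN}. They use $q$-expansions and the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} to show that an \'etale isogeny pulls back to a congruence covering. A compact Shimura curve has no $q$-expansions, and Theorem~\ref{T:B}\,(2) shows that the conclusion itself can fail there.

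The problem of finding invariants which single out the optimal quotients of Jacobians of Shimura curves is raised in \cite[\S8.7]{MSRI}. Watkins remarks there that over a general number field neither an isogeny nor its dual need be \'etale, so that Stevens' formulation does not carry over. Ribet and Takahashi \cite{RT} related the degrees of these parametrizations to component groups, Deines \cite{Dei} studied them computationally over totally real fields, and the optimal curves have been computed in examples of small genus \cite{GR}. We do not know of an earlier general description, even a conjectural one.

Let us explain the proof when $\psi$ has prime degree $p$ and kernel $W$. Choose a CM extension $K/F$ in which the primes of $\Sigma$ are inert and the other primes dividing $p\fm$ are split. For a sufficiently general ring class character $\chi$ of $K$ of order prime to $p$, the Selmer group $\Sel$ of $W\otimes\chi^{-1}$ and its dual Selmer group $\Sel^*$ satisfy
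\[\dim\Sel-\dim\Sel^*=\frac{2d\,(h_\Sigma(E')-h_\Sigma(E))}{\log p}.\]
So it is enough to find one such $\chi$ with $\Sel\neq0$ and $\Sel^*=0$. A non-zero Heegner class gives the first property, and one step of Kolyvagin's descent \cite{Kol} then gives the second. To find that class, we note that optimality makes the pull-back of $\psi$ a non-congruence covering of $X_U$. Ihara's method \cite{Iha} shows that if all supersingular points at a prime $v$ have the same Frobenius in the covering, then its monodromy extends to a $v$-arithmetic group. For modular curves one concludes by the congruence subgroup property of $\SL_2(\Z[1/v])$. Here we let $v$ run over a set of positive density, so that a theorem of Prasad and Rapinchuk \cite{PrR} applies. The independence of Galois conjugates of CM points, due to Cornut and Vatsal \cite{CV}, then produces $\chi$.

The use of Ihara's theorem together with equidistribution to show that Heegner points are non-trivial goes back to Cornut \cite{Cor} and Vatsal \cite{Vat03}. The idea of testing an isogeny of modular Jacobians on CM points in an anticyclotomic tower is from \cite{Vat05}.

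The first three sections contain what we need about heights, Shimura curves and CM points. In \S\ref{S:nonvanishing} we construct the non-zero Heegner class (Proposition~\ref{P:nonvanishing}). In \S\ref{S:Selmer} we compute the Euler characteristic above and carry out the descent. Theorems~\ref{T:A} and~\ref{T:B} are deduced in \S\ref{S:proof}.

\section{Notation and definitions}
\subsection{}
We regard $F$ as a subfield of $\C$ through the real place at which $B$ splits, and let $\ol F$ be its algebraic closure in $\C$. Let $\iota$ be complex conjugation. For a number field $L$ we write $O_L$ for its ring of integers and $G_L$ for its absolute Galois group. A hat denotes tensor product with $\wh\Z$. For a finite prime $v$, let $k_v$ be the residue field, $\Nm v$ its order, and $\varpi_v$ a uniformizer. We write $\Fr_v$, or simply $\Fr$, for an arithmetic Frobenius element and for the Frobenius endomorphism of a variety over $k_v$. A superscript $v$ on an adelic group means that the component at $v$ is omitted. The reduced norm is $\Nrd$, and a superscript $1$ denotes its kernel.

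\subsection{}
Abelian varieties and homomorphisms are defined over $F$ unless we say otherwise. Let $A$ be an abelian variety with N\'eron model $\cA$ over $O_F$. We write $\Phi_v(A)$ for the group of geometric components of the fibre at $v$, so that $c_v(A)=\#\Phi_v(A)$, and we put $H_1(A)=H_1(A(\C),\Z)$. A homomorphism $\varphi\colon A_0\to A$ factors through an isogeny $\psi\colon A'\to A$ if and only if $\varphi H_1(A_0)\subset\psi H_1(A')$.

The height $h(A)$ is $1/d$ times the arithmetic degree of $\det(\Lie\cA)^\vee$ with its $L^2$-metrics. For an isogeny $\psi\colon A'\to A$ put
\[C(\psi)=\coker(\Lie\cA'\to\Lie\cA).\]
This group is finite, and it vanishes if and only if $\psi$ is \'etale. Pull-back by $\psi$ has index $\#C(\psi)$ on invariant forms of top degree, and multiplies each archimedean norm by $(\deg\psi)^{1/2}$. Hence
\begin{equation}\label{E:height}
2d\,(h_\Sigma(A')-h_\Sigma(A))=2\log\#C(\psi)-d\log\deg\psi+\sum_{v\in\Sigma}\log\frac{c_v(A)}{c_v(A')}.
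\end{equation}

\begin{lm}\label{L:pullback}
Let $A'\to A$ be an \'etale isogeny, let $A_0\to A$ be a homomorphism, and let $A_0'$ be the identity component of $A'\times_AA_0$. Then the isogeny $A_0'\to A_0$ is \'etale.
\end{lm}
\begin{proof}
The scheme $\cA'\times_{\cA}\cA_0$ is \'etale over $\cA_0$, hence smooth over $O_F$, and it inherits the N\'eron mapping property. Since it is regular, the closure of $A_0'$ in it is open and closed. This closure is therefore the N\'eron model of $A_0'$.
\end{proof}

\section{Shimura curves and their Jacobians}
\subsection{Complex uniformization}
Let $\fH$ be the upper half plane and let $B_+^\times$ be the group of elements of totally positive reduced norm. For an open subgroup $U\subset\wh B^\times$ which is compact modulo the centre, the Shimura curve $X_U$ is a smooth projective curve over $F$ with
\[X_U(\C)=B_+^\times\backslash\fH\times\wh B^\times/U.\]
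The group $\wh B^\times$ acts on the tower on the right, by morphisms defined over $F$. The reduced norm identifies the set of geometric components of $X_U$ with $F_+^\times\backslash\wh F^\times/\Nrd U$. The centre acts on $X_U$ through $F^\times\backslash\wh F^\times/(U\cap\wh F^\times)$. Let $F_U$ be the class field of this last group; it is totally real.

Let $J_U=\Pic^0_{X_U/F}$. Its geometric points are the classes of divisors of degree zero on every geometric component, and $H_1(J_U)=H_1(X_U(\C),\Z)$. Maps between Jacobians are always given by push-forward of divisors. We put $U_R=\wh F^\times\wh R^\times$, so that $X=X_{U_R}$ and $J=J_{U_R}$.

\subsection{The stable Jacobian}\label{SS:stable}
\begin{lm}\label{L:stable}
The index of the image of $H_1(J_U)$ in $H_1(J)$ is bounded as $U$ runs over the open subgroups of $\wh R^\times$. Its prime factors divide
\[N_0=6\prod_{v\mid\fm}\Nm v(\Nm v-1)\prod_{v\in\Sigma}\Nm v(\Nm v+1).\]
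\end{lm}
\begin{proof}
A component of $X(\C)$ has the form $\Gamma\backslash\fH$ with $\Gamma=(B_+^\times\cap gU_Rg^{-1})/F^\times$, and the finitely generated group $\Gamma$ surjects onto its homology. The image of $\Gamma^1=B^1\cap g\wh R^\times g^{-1}$ in $\Gamma$ is the kernel of $\Nrd\colon\Gamma\to F^\times/F^{\times2}$, so its index is a power of $2$. The image of $H_1(J_U)$ contains the classes of $B^1\cap gUg^{-1}$. By strong approximation, this group and the commutators generate a subgroup of $\Gamma^1$ whose index divides the order of the maximal abelian profinite quotient of $\wh R^1$.

That quotient is finite, because each $R_v^1$ has a perfect Lie algebra and $\SL_2(O_{F,v})$ is perfect when $\Nm v>3$. For $v\mid\fm$ (resp.\ $v\in\Sigma$), the group $R_v^1$ is an extension of a cyclic group of order $\Nm v-1$ (resp.\ $\Nm v+1$) by a pro-$\ell$ group, where $\ell$ is the residue characteristic. This gives the second assertion.
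\end{proof}

Fix a principal congruence subgroup $U\subset\wh R^\times$ for which the image of $H_1(J_U)$ is as small as possible. Let $\Jst$ be the quotient of $J_U$ by the identity component of the kernel of $J_U\to J$, and let
\[\pi\colon J_U\longrightarrow\Jst\]
be the projection. By construction $H_1(J_{U'})\to H_1(\Jst)$ is surjective for every open $U'\subset U$. The group $U_R$ normalizes $U$ and so acts on $J_U$. The map $\pi$ is invariant under this action, because its composite with the isogeny $\Jst\to J$ is invariant.

Let $S$ be a finite set of primes of $F$ containing $\Sigma$, the primes dividing $\fm$, and the primes dividing the level of $U$. For $v\notin S$ choose an isomorphism $R_v\simeq M_2(O_{F,v})$ and let $h_v\in B_v^\times$ correspond to $\mathrm{diag}(\varpi_v,1)$. The Hecke operators $T_v=[Uh_vU]$ on $J_U$ are compatible with those on $J$, so they act on $\Jst$.

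\subsection{Reduction}\label{SS:reduction}
Let $v\notin S$. We use the following facts, for which see \cite{Car} and \cite[\S3.1]{CV}, and \cite{Buz} when $F=\Q$.
\begin{itemize}
\item[(R1)] If $U'=R_v^\times U'^v$ is open and compact, then $X_{U'}$ has a smooth proper model at $v$, functorial in $U'^v$. Its special fibre $\ol X_{U'}$ contains a finite set $X^{ss}_{U'}$ of supersingular geometric points. Let $B'$ be the totally definite quaternion algebra with finite ramification set $\Sigma\cup\{v\}$. There are bijections
\[X^{ss}_{U'}\simeq B'^\times\backslash\wh B'^\times/O_{B'_v}^\times U'^v,\]
compatible with the action of $\wh B^{v,\times}\simeq\wh B'^{v,\times}$. Two supersingular points lie on the same geometric component if and only if their reduced norms agree in $F_+^\times\backslash\wh F^\times/\Nrd U'$.
\item[(R2)] Suppose that $v$ splits completely in $F_U$. Then $\Fr^2$ fixes every point of $X_U^{ss}$. Put $U[v]=U\cap h_vUh_v^{-1}$, and let $\mathrm{pr}_1,\mathrm{pr}_2\colon X_{U[v]}\to X_U$ send $[z,g]$ to $[z,g]$ and $[z,gh_v]$. These maps extend to a proper model of $X_{U[v]}$ whose special fibre is the union of two copies of $\ol X_U$. On the first copy $(\mathrm{pr}_1,\mathrm{pr}_2)=(\mathrm{id},\Fr)$, and on the second $(\mathrm{pr}_1,\mathrm{pr}_2)=(\Fr,\mathrm{id})$. The copies meet only at supersingular points, with $x$ on the first glued to $\Fr x$ on the second. In particular $T_v$ reduces to the sum of $\Fr$ and its transpose, and
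\begin{equation}\label{E:ES}
\Fr^2-T_v\Fr+\Nm v=0\quad\text{on the reduction of }\Jst.
\end{equation}
\end{itemize}
In \cite{Car} the level away from $v$ is assumed small, and the general case follows by taking quotients by finite groups. The description of the special fibre in (R2) is then to be read up to a universal homeomorphism, which has no effect on \'etale torsors.

At the ramified primes we use the \v Cerednik--Drinfeld uniformization (see \cite[\S1]{Nek12}).
\begin{itemize}
\item[(R3)] For $v\in\Sigma$, the variety $J$ has split purely toric reduction over the unramified quadratic extension of $F_v$. The same then holds for any $A$ isogenous to a quotient of a power of $J$, and $\Fr_v^2$ acts trivially on $\Phi_v(A)$.
\end{itemize}

\section{CM points}\label{S:CM}
\subsection{}
Let $K$ be a totally imaginary quadratic extension of $F$ such that
\begin{itemize}
\item[(K1)] the primes of $\Sigma$ are inert in $K$ and the primes of $S\smallsetminus\Sigma$ are split,
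\item[(K2)] some finite prime of $F$ ramifies in $K$.
\end{itemize}
By (K1) we may embed $K$ in $B$, and $\wh O_K$ lies in a conjugate of $\wh R$. Conjugating $\wh R$ and $U$ by an element of $\wh B^\times$ changes nothing up to isomorphism, so we assume that $\wh O_K\subset\wh R$.

Let $z_K\in\fH$ be the fixed point of $K^\times$. For $b\in\wh B^\times$ let $x(b)=[z_K,b]$, a point of every curve in the tower. With the appropriate normalization of the reciprocity map $\rec\colon\wh K^\times\to G_K^{ab}$, Shimura's reciprocity law says that $x(b)$ is defined over $K^{ab}$ and that
\[\rec(t)x(b)=x(tb)\qquad(t\in\wh K^\times).\]
By (K2), $K/F$ ramifies at a prime outside $S$. So $K$ is not contained in the class field of $F_+^\times\Nrd U$, and $\wh K^\times$ permutes the geometric components of $X_U$ transitively.

\subsection{Ring class fields}
Fix a prime $\fl\notin S$ which is unramified in $K$ and satisfies $F_\fl=\Q_l$. Put $O_n=O_F+\fl^nO_K$, and let $H_n/K$ be the class field with group
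\[G_n=\wh K^\times/K^\times\wh F^\times\wh O_n^\times.\]
For a prime $\fq\neq\fl$, define $H_n[\fq]$ in the same way from the order $O_F+\fq\fl^nO_K$. These fields are Galois over $F$, and $\iota$ acts on their Galois groups over $K$ by inversion. If $v$ is inert in $K$, then $K_v^\times=F_v^\times O_{K,v}^\times$, so the prime of $K$ above $v$ splits completely in each of these fields whose conductor is prime to $v$.

The group $G_\infty=\varprojlim G_n=\wh K^\times/K^\times\wh F^\times\wh O_K^{\fl,\times}$ has an open subgroup isomorphic to $\Z_l$. Let $G^{\mathrm{rat}}$ be the image of $\wh K^{\fl,\times}$ in $G_\infty$.

\begin{lm}\label{L:ringclass}
\begin{enumerate}
\item The natural map $\bigoplus_{v\neq\fl}K_v^\times/F_v^\times O_{K,v}^\times\to G^{\mathrm{rat}}$ is an isomorphism. The summand at $v$ is $\Z$, $0$ or $\Z/2\Z$ according as $v$ is split, inert or ramified.
\item There is $n_0$ with the following property. If $n\geq n_0$ and $\fq\neq\fl$ is inert in $K$, then $H_n[\fq]/H_n$ is cyclic of degree $\Nm\fq+1$, with Galois group $O_{K,\fq}^\times/(O_F+\fq O_K)_\fq^\times$, and it is totally ramified above $\fq$.
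\end{enumerate}
\end{lm}
\begin{proof}
Suppose that $t\in\wh K^{\fl,\times}$ lies in $\alpha\wh F^\times\wh O_K^{\fl,\times}$ with $\alpha\in K^\times$. The component at $\fl$ shows that $\alpha\in K^\times\cap F_\fl^\times=F^\times$. This proves (1).

If $\alpha\in K^\times\cap\wh F^\times\wh O_n^\times$, then $\alpha/\iota(\alpha)$ is a unit all of whose absolute values are $1$. It is thus a root of unity, and it is congruent to $1$ modulo $\fl^n$. For large $n$ this forces $\alpha\in F^\times$, and (2) follows from class field theory.
\end{proof}

\subsection{Heegner points}\label{SS:Heegner}
Let $a\in\wh K^\times$ act trivially on the geometric components of $X_U$. For $b\in\wh B^\times$ define
\[P_a(b)=\pi\bigl(x(ab)-x(b)\bigr)\in\Jst(K^{ab}).\]
Then $\rec(t)P_a(b)=P_a(tb)$ for $t\in\wh K^\times$, and $P_a(bu)=P_a(b)$ for $u\in U_R$. If $b\in\wh K^\times B_\fl^\times$, the stabilizer of $bU_R$ in $\wh K^\times$ is $\wh F^\times\wh O_n^\times$ for some $n\geq0$, which we call the \emph{conductor exponent} of $b$. Every $n$ occurs, and $P_a(b)\in\Jst(H_n)$.

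\begin{lm}\label{L:relations}
Let $b\in\wh K^\times B_\fl^\times$ have conductor exponent $n\geq n_0$. Let $\fq\notin S\cup\{\fl\}$ be inert in $K$ and split completely in $F_U$. Put $P=P_a(b)$ and $P_\fq=P_a(bh_\fq)$. Then $P_\fq\in\Jst(H_n[\fq])$ and
\[\Tr_{H_n[\fq]/H_n}P_\fq=T_\fq P.\]
At every place of $\ol F$ above $\fq$, the reductions satisfy $\ol P_\fq=\Fr\ol P$.
\end{lm}
\begin{proof}
The group $O_{K,\fq}^\times/(O_F+\fq O_K)_\fq^\times$ acts simply transitively on $Uh_\fq U/U$ and commutes with $b$. Hence $T_\fq x(b)=\sum_u\rec(u)x(bh_\fq)$, where $u$ runs over representatives of this group, and the same holds for $ab$. This gives the trace relation. The elements $\rec(u)$ lie in the inertia group at $\fq$, so all points of $T_\fq x(b)$ have the same reduction. By (R2), that reduction is the Frobenius image of the reduction of $x(b)$.
\end{proof}

\subsection{Simultaneous reduction}
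Let $\fs\notin S\cup\{\fl\}$ be inert in $K$, and fix a place of $\ol F$ above $\fs$. The reduction $\red x(b)$ at this place is supersingular. The following consequence of Ratner's theorem is \cite[Corollary 2.10 and Theorem 3.5]{CV}, taken for one prime of reduction and the full Galois group.

\begin{thm}[Cornut--Vatsal]\label{T:CV}
Let $U'=R_\fs^\times U'^\fs$ be open and compact. Let $\cR\subset\wh K^\times$ be a finite set whose elements have distinct images in $G_\infty/G^{\mathrm{rat}}$. For all but finitely many of the points $x(b)\in X_{U'}$ with $b\in B_\fl^\times$, the following holds. Let $t\in\wh K^\times$, and for each $r\in\cR$ let $x_r\in X_{U'}^{ss}$ lie on the same geometric component as $\red x(rtb)$. Then there is $t'\in\wh K^\times$ such that $\red x(rt'b)=x_r$ for all $r\in\cR$.
\end{thm}

\section{Non-vanishing of Heegner classes}\label{S:nonvanishing}
\subsection{}\label{SS:setup}
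In this section and the next we fix the following data.
\begin{itemize}
\item The ring of integers $\cO$ of a number field, and a maximal ideal $\lambda$ with residue field $k$ of characteristic $p$.
\item An $\cO$-linear isogeny $\psi\colon A'\to A$ of abelian varieties with $\cO$-action, whose kernel $W$ is a one-dimensional $k$-vector space. We assume that $A$ is isogenous to a quotient of a power of $J$.
\item A homomorphism $\varphi\colon\Jst\to A$ which \emph{does not factor through} $\psi$.
\end{itemize}
For Theorems~\ref{T:A} and~\ref{T:B} one may take $\cO=\Z$. We enlarge $S$ so that it contains the primes above $p$ and at least one prime outside $\Sigma$.

Let $\eta\colon G_F\to k^\times$ be the character of $W$. For an extension $L/F$, let $\delta\colon A(L)\to H^1(L,W)$ be the Kummer map of $\psi$; we use the same letter over residue fields. Let $y\in H^1(X_U(\C),W)$ be the composite
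\[H_1(X_U(\C),\Z)\xrightarrow{\ \varphi\pi\ }H_1(A)\longrightarrow H_1(A)/\psi H_1(A')\simeq W.\]
By the hypothesis on $\varphi$ and the definition of $\Jst$,
\begin{equation}\label{E:noncong}
\text{the pull-back of $y$ to $X_{U'}$ is non-zero for every open $U'\subset U$.}
\end{equation}

\subsection{Frobenius at supersingular points}
Let $F'/F$ be a finite Galois extension which contains $F_U$ and $F(W)$, and over which all geometric components of $X_U$ are defined. Let $\cP$ be the set of primes outside $S$ which split completely in $F'$.

Let $v\in\cP$. Each component of $\ol X_U$ is a geometrically connected curve over the finite field $k_v$, so it carries a rational divisor $D$ of degree one. Pull back the reduction of $\psi$ along the maps $x\mapsto\varphi\pi(x-D)$. This gives a $W$-torsor $\cY$ on $\ol X_U$, defined over $k_v$, whose geometric class corresponds to $y$ under specialization. For $x\in X_U^{ss}$, the map $\Fr^2$ acts on the fibre $\cY_x$ as translation by an element $f_v(x)\in W$. By construction,
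\begin{equation}\label{E:fv}
f_v(x)-f_v(x')=\delta\bigl(\varphi\pi(x-x')\bigr)(\Fr^2)
\end{equation}
whenever $x,x'\in X_U^{ss}$ lie on the same component.

We need the following case of \cite[Theorem B]{PrR}. The Margulis--Platonov property assumed there is known for $B^1$; see \cite[Chapter 9]{PlR}.

\begin{thm}[Prasad--Rapinchuk]\label{T:PR}
Let $\cP$ be a set of finite primes of $F$, disjoint from $\Sigma$, which contains all but finitely many of the primes that split completely in some finite Galois extension. Then every subgroup of finite index in a $\cP$-arithmetic subgroup of $B^1$ contains a $\cP$-congruence subgroup.
\end{thm}

\begin{prop}\label{P:Ihara}
There is $\fs\in\cP$ such that $f_\fs$ is non-constant on the supersingular points of some component of $\ol X_U$.
\end{prop}
\begin{proof}
Suppose that $f_v$ is constant on each component for every $v\in\cP$. We show that this contradicts \eqref{E:noncong}.

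\emph{Step 1.} Fix $v\in\cP$, and consider the torsor of isomorphisms $\mathrm{pr}_1^*\cY\to\mathrm{pr}_2^*\cY$ on the geometric special fibre of $X_{U[v]}$. The relative Frobenius $\cY\simeq\Fr^*\cY$ is a section of it over the first copy of $\ol X_U$ in (R2), and the inverse of this isomorphism is a section over the second copy. At the crossing point attached to $x\in X_U^{ss}$, the two sections are
\[\Fr\colon\cY_x\to\cY_{\Fr x}\qquad\text{and}\qquad\Fr^{-1}\colon\cY_x=\cY_{\Fr^2x}\to\cY_{\Fr x}.\]
They differ by $f_v(x)$. By assumption we can translate the second section by a locally constant function so that the two agree at every crossing point, and they then glue. Since specialization commutes with pull-back, we obtain
\begin{equation}\label{E:invariance}
\mathrm{pr}_1^*y=\mathrm{pr}_2^*y\quad\text{in }H^1(X_{U[v]}(\C),W).
\end{equation}

\emph{Step 2.} For $g\in\wh B^\times$ put $\Gamma_g=B^1\cap gUg^{-1}$. Pulling back $y$ along $z\mapsto[z,g]$ gives a homomorphism $y_g\colon\Gamma_g\to W$. By \eqref{E:invariance}, $y_g$ and $y_{gh_v}$ agree on $\Gamma_g\cap\Gamma_{gh_v}$ for all $g$ and all $v\in\cP$.

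Let $I\subset\cP$ be finite, and put $\Gamma_{g,I}=B^1\cap g(U\prod_{v\in I}B_v^\times)g^{-1}$. By strong approximation this group is dense in $\prod_{v\in I}\SL_2(F_v)$. It therefore acts on the product of the Bruhat--Tits trees at the primes of $I$ with a cube as a strict fundamental domain. The vertex stabilizers of the cube are the groups $\Gamma_{gh_{I'}}$, where $I'\subset I$ and $h_{I'}=\prod_{v\in I'}h_v$. The product of trees is simply connected, so $\Gamma_{g,I}$ is the direct limit of the stabilizers of the faces of the cube \cite[II.12.21]{BH}. The homomorphisms $y_{gh_{I'}}$ agree on the stabilizers of the edges, hence on those of all faces. They therefore define a homomorphism $\Gamma_{g,I}\to W$. These homomorphisms are compatible as $I$ grows, because the vertex stabilizers generate. So $y_g$ extends to the $\cP$-arithmetic group $\bigcup_I\Gamma_{g,I}$. By Theorem~\ref{T:PR}, $y_g$ vanishes on a congruence subgroup $\Gamma'_g\subset\Gamma_g$.

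\emph{Step 3.} Let $g$ run over finitely many representatives of $B_+^\times\backslash\wh B^\times/U$, and let $U'$ be a small open normal subgroup of $U$. An element $\gamma\in B_+^\times\cap gU'g^{-1}$ has as reduced norm a unit which is close to $1$ in $\wh O_F^\times$. By Chevalley's theorem \cite{Che}, this unit is the square of a unit $\epsilon$ which is also close to $1$. For $U'$ small enough we get $\gamma/\epsilon\in\Gamma'_g$. Hence $y$ vanishes on every component of $X_{U'}$, contrary to \eqref{E:noncong}.
\end{proof}

Fix such a prime $\fs$ and write $f=f_\fs$. Let $\cC$ be the direct limit, over the levels $U'=R_\fs^\times U'^\fs$, of the groups of functions $X_{U'}^{ss}\to W$. The group $\wh B^{\fs,\times}$ acts on it by $(hf)(x)=f(xh)$. Let $\cC_0\subset\cC$ consist of the functions which are constant on each geometric component. Thus $f\notin\cC_0$.

\begin{lm}\label{L:genus}
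Let $\fr\notin S\cup\{\fs\}$, and let $h\in R_\fr$ have a uniformizer as its reduced norm. If $f_1\in\cC\smallsetminus\cC_0$ is fixed by $R_\fr^\times$, then $f_1+hf_1\notin\cC_0$.
\end{lm}
\begin{proof}
Otherwise the class of $f_1$ in $\cC/\cC_0$ is fixed by $R_\fr^\times$ and $hR_\fr^\times h^{-1}$, and hence by $B_\fr^1$. As $B_\fr^1$ acts trivially on $\cC_0$, the map $g\mapsto gf_1-f_1$ is a homomorphism $B_\fr^1\to\cC_0$. It is zero because $B_\fr^1$ is perfect. So $f_1$ is fixed by $B_\fr^1$. By (R1) and strong approximation for $B'^1$ with respect to $\fr$, the function $f_1$ factors through the reduced norm. Thus $f_1\in\cC_0$, a contradiction.
\end{proof}

\subsection{Choice of the character}
By weak approximation, choose $K$ satisfying (K1) and (K2) in which $\fs$ is inert. Then choose $\fl\neq\fs$ as in \S\ref{S:CM}. Note that $l\neq p$. Let $S_K^{\mathrm{sp}}$ be the non-empty set of primes of $K$ above $S\smallsetminus\Sigma$.

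\begin{prop}\label{P:nonvanishing}
Let $m\geq1$ be an integer. There are a point $P=P_a(b)$ as in \S\ref{SS:Heegner}, with $b\in\wh K^\times B_\fl^\times$ of conductor exponent $n\geq n_0$, and a character $\chi\colon G_n\to\ol k^\times$ such that
\begin{enumerate}
\item $\chi(\Fr_w)^m\neq1$ for every $w\in S_K^{\mathrm{sp}}$,
\item $\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\,\sigma\delta(\varphi P)\neq0$ in $H^1(H_n,W)\otimes_k\ol k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Delta$ be the Sylow $p$-subgroup of $G_\infty$. It is finite, and for large $n$ it maps isomorphically onto the Sylow $p$-subgroup of $G_n$. By Lemma~\ref{L:ringclass}\,(1), each $\Fr_w^m$ with $w\in S_K^{\mathrm{sp}}$ has infinite order in $G_\infty$, so it topologically generates an open subgroup. Since $\Delta G^{\mathrm{rat}}$ is countable, we may choose $\gamma\notin\Delta G^{\mathrm{rat}}$ in the intersection of these open subgroups. We claim that for a suitable $P$, with $n$ as large as we please,
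\begin{equation}\label{E:claim}
(\gamma-1)\sum_{\sigma\in\Delta}\sigma\delta(\varphi P)\neq0.
\end{equation}
Granting this, decompose the left side under the semisimple algebra $\ol k[G_n/\Delta]$, and let $\chi$ be the character of a non-zero component. Then (2) holds and $\chi(\gamma)\neq1$. The latter implies (1), by the choice of $\gamma$.

To prove \eqref{E:claim}, we first separate the part of $\Delta$ which lies in $G^{\mathrm{rat}}$. If $p$ is odd, put $\cT=\{1\}$. If $p=2$, choose a uniformizer of $K_\fr$ for each prime $\fr$ ramified in $K$, and let $\cT\subset\wh K^\times$ be the set of all products of distinct ones among them, including the empty product. By Lemma~\ref{L:ringclass}\,(1), $\cT$ maps bijectively onto $\Delta\cap G^{\mathrm{rat}}$. Applying Lemma~\ref{L:genus} once for each $\fr$ when $p=2$, we find in all cases that
\[f'=\sum_{t\in\cT}tf\notin\cC_0.\]
The function $f'$ has level $U'=\bigcap_{t\in\cT}tUt^{-1}$. As $\Nrd U'=\Nrd U$, the curves $X_{U'}$ and $X_U$ have the same set of geometric components.

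Let $\cR_0\subset\wh K^\times$ represent $\Delta/(\Delta\cap G^{\mathrm{rat}})$, lift $\gamma$ to $\wh K^\times$, and put $\cR=\cR_0\cup\gamma\cR_0$. The elements of $\cR$ are distinct in $G_\infty/G^{\mathrm{rat}}$. Set $\varepsilon_r=-1$ on $\cR_0$ and $\varepsilon_r=1$ on $\gamma\cR_0$.

The prime $\fs$ splits completely in $H_n/K$. We may therefore evaluate the class in \eqref{E:claim}, which is unramified above $\fs$, on $\Fr_\fs^2$ at the fixed place. The elements of $\cT$ commute with $b$, so by \eqref{E:fv} the value is
\begin{equation}\label{E:value}
\sum_{r\in\cR}\varepsilon_r\bigl(f'(\red x(rab))-f'(\red x(rb))\bigr).
\end{equation}

Choose $x_1,x_2\in X_{U'}^{ss}$ on one component with $f'(x_1)\neq f'(x_2)$, and fix $r_0\in\cR$. Take $b_0\in B_\fl^\times$ of large conductor exponent, so that Theorem~\ref{T:CV} applies to $x(b_0)$. Since $\wh K^\times$ is transitive on components, the theorem gives $t_1,t_2\in\wh K^\times$ such that
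\[\red x(r_0t_ib_0)=x_i\quad(i=1,2),\qquad\red x(rt_1b_0)=\red x(rt_2b_0)\quad(r\neq r_0).\]
The element $a=t_1t_2^{-1}$ fixes one component, hence all of them. With $b=t_2b_0$, the sum \eqref{E:value} equals $\pm(f'(x_1)-f'(x_2))\neq0$.
\end{proof}

\section{Selmer groups}\label{S:Selmer}
\subsection{The twisted isogeny}
Let $M_0$ be the compositum of $K$, $F_U$ and $F(W,\mu_p,\Jst[p])$. It is Galois over $F$. Let $m$ be a common multiple of $2[M_0:K]$ and of the orders of $\Aut\Phi_v(A)$ and $\Aut\Phi_v(A')$ for $v\in S$. Take $n$, $P$ and $\chi$ as in Proposition~\ref{P:nonvanishing} for this $m$, and put $H=H_n$ and $M=HM_0$.

The order of $\chi$ is prime to $p$. Adjoin the roots of unity of this order to the fraction field of $\cO$, and let $\cO'$ be the ring of integers of the resulting field. Then $\lambda$ is unramified in $\cO'$. Fix a prime $\lambda'\mid\lambda$ of $\cO'$ and a $k$-embedding of $k'=\cO'/\lambda'$ in $\ol k$, and lift $\chi$ to a character of the same order with values in $\cO'^\times$.

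Let $A_\chi$ be the abelian variety over $K$ whose geometric points are $A(\ol F)\otimes_\cO\cO'$, with $\sigma\in G_K$ acting as $\sigma\otimes\chi(\sigma)^{-1}$ (see \cite{MRS}). Define $A'_\chi$ likewise. The kernel of $A'_\chi\to A_\chi$ is the sum of the modules $W\otimes_k\cO'/\lambda''$ over the primes $\lambda''\mid\lambda$. Dividing $A'_\chi$ by the summands with $\lambda''\neq\lambda'$, we obtain an $\cO'$-linear isogeny
\[\psi_1\colon A_1\longrightarrow A_\chi\qquad\text{with kernel}\qquad V=k'(\eta\chi^{-1}).\]
Put $V^*=\Hom(V,\mu_p)=k'(\omega\eta^{-1}\chi)$, where $\omega$ is the cyclotomic character modulo $p$. For a place $w$ of $K$ let
\[L_w=A_\chi(K_w)/\psi_1A_1(K_w)=\ker\bigl(H^1(K_w,V)\to H^1(K_w,A_1)\bigr).\]
Let $\Sel\subset H^1(K,V)$ be the Selmer group defined by the $L_w$, and let $\Sel^*\subset H^1(K,V^*)$ be the one defined by their annihilators under local duality.

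\begin{lm}\label{L:generic}
\begin{enumerate}
\item The modules $V$ and $V^*$ have no non-zero $G_K$-invariants, and restriction to $G_M$ is injective on $H^1(K,V)$ and on $H^1(K,V^*)$.
\item For $w\in S_K^{\mathrm{sp}}$, the $\lambda'$-primary parts of $H^i(k_w,\Phi_w(A_\chi))$ and $H^i(k_w,\Phi_w(A_1))$ vanish for $i=0,1$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $w\in S_K^{\mathrm{sp}}$, lift $\Fr_w\in G_n$ to $\Gal(M/K)$, and let $\sigma$ be the $m$-th power of the lift. Then $\sigma$ is trivial on $M_0$, so it is central because $H/K$ is abelian. It acts on $V$ and $V^*$ by the scalars $\chi(\Fr_w)^{\mp m}\neq1$. Hence all cohomology groups of $\Gal(M/K)$ with these coefficients vanish, which proves (1).

Let $w$ lie above a prime $v\in S$. Both $K/F$ and $\chi$ are unramified at $w$. N\'eron models commute with unramified base change, and with tensoring by the projective $\cO$-module $\cO'$. Moreover the kernel of $A'_\chi\to A_1$ is killed by an element of $\cO'\smallsetminus\lambda'$. Therefore
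\begin{equation}\label{E:Phi}
\Phi_w(A_\chi)_{\lambda'}=\Phi_v(A)\otimes_\cO\cO'_{\lambda'}(\chi^{-1}),\qquad
\Phi_w(A_1)_{\lambda'}=\Phi_v(A')\otimes_\cO\cO'_{\lambda'}(\chi^{-1}).
\end{equation}
For $w\in S_K^{\mathrm{sp}}$, the element $\Fr_w^m$ acts on these groups by a scalar which is not $1$ modulo $\lambda'$. So $\Fr_w-1$ is invertible on them, which proves (2).
\end{proof}

\subsection{The Euler characteristic}
\begin{prop}\label{P:Euler}
We have
\[2d\,(h_\Sigma(A')-h_\Sigma(A))=(\dim_{k'}\Sel-\dim_{k'}\Sel^*)\cdot\log\#k.\]
\end{prop}
\begin{proof}
Multiplication by any element of $\lambda$ factors through $\psi$. Hence $\lambda$ kills $C(\psi)$, as well as the kernel and cokernel of $\Phi_v(A')\to\Phi_v(A)$. Write $c_v(A)/c_v(A')=(\#k)^{e_v}$. By \eqref{E:height}, we must show that
\begin{equation}\label{E:Euler}
\dim_{k'}\Sel-\dim_{k'}\Sel^*=2\dim_kC(\psi)-d+\sum_{v\in\Sigma}e_v.
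\end{equation}
The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} and Lemma~\ref{L:generic}\,(1) give
\[\frac{\#\Sel}{\#\Sel^*}=\prod_w\frac{\#L_w}{\#H^0(K_w,V)}.\]

Each of the $d$ complex places contributes $(\#k')^{-1}$. Let $w$ be a finite place not above $S$, so that $w\nmid p$. If $\chi$ is unramified at $w$, then $A_\chi$ has good reduction, $L_w$ is the unramified subgroup, and the factor is $1$. If $\chi$ is ramified at $w$, then $V$ and $V^*$ have no local invariants. In that case $H^1(K_w,V)=0$ by the local Euler characteristic formula, and the factor is again $1$.

For $w$ above $S$ we use the local formula for an isogeny \cite[Lemma 3.8]{Sch}:
\[\frac{\#L_w}{\#H^0(K_w,V)}=\#C_w(\psi_1)\cdot\frac{\#H^0(k_w,\Phi_w(A_\chi))}{\#H^0(k_w,\Phi_w(A_1))},\]
where $C_w(\psi_1)$ is the cokernel of $\psi_1$ on the Lie algebras of the N\'eron models at $w$. Only $\lambda'$-primary parts contribute. For the reasons that gave \eqref{E:Phi}, the group $C_w(\psi_1)$ has the same order as $(C(\psi)\otimes_{O_F}O_{K,w})\otimes_kk'$. Since $C(\psi)$ is supported above $p$, the product of these orders is $(\#k')^{2\dim_kC(\psi)}$.

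It remains to consider the component groups. Their ratio is $1$ for $w\in S_K^{\mathrm{sp}}$, by Lemma~\ref{L:generic}\,(2). If $w$ lies above $v\in\Sigma$, then $\chi(\Fr_w)=1$ because $v$ is inert. By (R3), $\Fr_w$ then acts trivially on the groups \eqref{E:Phi}, and the ratio is $(\#k')^{e_v}$. Multiplying all the factors gives \eqref{E:Euler}.
\end{proof}

\subsection{Kolyvagin's classes}
Let $\psi'\colon A\to A'$ be the isogeny with $\psi\psi'=p$. Let $j$ be the composite
\[j\colon\Jst\xrightarrow{\ \psi'\varphi\ }A'\xrightarrow{\ x\mapsto x\otimes1\ }A'_\chi\longrightarrow A_1.\]
It is defined over $H$, and $\psi_1j=p(\varphi\otimes1)$. Thus $j$ maps $\Jst[p]$ into $V$. Since $\psi'\varphi\colon\Jst[p]\to W$ is defined over $F$,
\begin{equation}\label{E:j}
j(\sigma x)=\eta(\sigma)j(x)\qquad(\sigma\in G_F,\ x\in\Jst[p]).
\end{equation}
Let $\delta_p\colon\Jst(H)\to H^1(H,\Jst[p])$ be the Kummer map, and put
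\[c=\cores_{H/K}\bigl(j_*\delta_p(P)\bigr)\in H^1(K,V).\]
This is the Kummer class of $\Tr_{H/K}(\varphi P\otimes1)\in A_\chi(K)$ for the isogeny $\psi_1$. Its restriction to $H$ is the sum in Proposition~\ref{P:nonvanishing}\,(2). Hence
\begin{equation}\label{E:c}
0\neq c\in\Sel.
\end{equation}

The next lemma is Kolyvagin's construction, with the explicit cocycle of McCallum (\emph{cf.} \cite[\S\S4, 6]{Gro} and \cite{Nek07}). We give the proof because $p$ is arbitrary here and because we need the exact local conditions at the bad primes.

\begin{lm}\label{L:Kolyvagin}
Let $\fq\notin S\cup\{\fl\}$ be a prime of $F$, unramified in $M$, whose Frobenius class in $\Gal(M/F)$ is that of $\iota$. Suppose that the image of $c$ in $H^1(K_\fq,V)$ is non-zero. Then there is a class $c_\fq\in H^1(K,V)$ which is ramified at $\fq$ and lies in $L_w$ at every other place $w$.
\end{lm}
\begin{proof}
The prime $\fq$ is inert in $K$, splits completely in $M/K$, and splits completely in the totally real field $F_U$. So Lemma~\ref{L:relations} applies. Put $N=\Nm\fq+1$. As $\iota$ inverts $\mu_p$, we have $p\mid N$. As $\Fr_\fq^2=1$ on $\Jst[p]$, the relation \eqref{E:ES} shows that $T_\fq$ kills $\Jst[p]$. Hence $T_\fq=pt$ for an endomorphism $t$ of $\Jst$.

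Write $H[\fq]=H_n[\fq]$ and let $\sigma$ generate $\Gal(H[\fq]/H)$. Put
\[P'=\sum_{i=0}^{N-1}i\sigma^iP_\fq,\qquad Q=\frac Np\,P_\fq-tP.\]
By Lemma~\ref{L:relations}, we have $(\sigma-1)P'=NP_\fq-T_\fq P=pQ$ and $\Tr_{H[\fq]/H}Q=0$. So there is a unique cocycle $z\colon\Gal(H[\fq]/H)\to\Jst(H[\fq])$ with $z(\sigma)=Q$, and it satisfies $pz(g)=(g-1)P'$. Choose $P''$ with $pP''=P'$. Then
\[\xi(g)=(g-1)P''-z(g)\qquad(g\in G_H)\]
is a cocycle with values in $\Jst[p]$. We define $c_\fq=\cores_{H/K}(j_*\xi)$.

\emph{The places $w\nmid\fq$.} The image of $c_\fq$ in $H^1(K,A_1)$ is $-\cores_{H/K}(j_*z)$, and we must show that it vanishes at $w$. There is nothing to prove at the complex places. At a finite place we use that the unramified cohomology of an abelian variety is the first cohomology of its component group \cite[Proposition I.3.8]{Mil}. There are three cases.
\begin{itemize}
\item If $w$ is not above $S$, then $z$ is unramified above $w$ and $\Jst$ has good reduction there. So $z$ is trivial at every place of $H$ above $w$.
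\item If $w$ is above $\Sigma$, then $w$ splits completely in $H[\fq]/K$, and the same conclusion holds.
\item If $w\in S_K^{\mathrm{sp}}$, then $H[\fq]/K$ is unramified at $w$. So the local class is unramified and lies in $H^1(k_w,\Phi_w(A_1))$. It is killed by $\lambda'$, so it vanishes by Lemma~\ref{L:generic}\,(2).
\end{itemize}

\emph{The place $\fq$.} Fix any place of $\ol F$ above $\fq$, and let $\tau$ be an element of its inertia group over $H$ which maps to $\sigma$. Reduction is injective on $\Jst[p]$, and it kills $(\tau-1)P''$. By Lemma~\ref{L:relations},
\[\ol{\xi(\tau)}=-\ol Q=\Bigl(t-\frac Np\Fr\Bigr)\ol P.\]
On the other hand, \eqref{E:ES} gives $\Fr^2-1=p(t\Fr-N/p)$. Since $\Fr^2\ol P=\ol P$, we get
\[\ol{\delta_p(P)(\Fr^2)}=\Bigl(t\Fr-\frac Np\Bigr)\ol P=\Fr\,\ol{\xi(\tau)}.\]
By \eqref{E:j}, it follows that $(j_*\delta_p(P))(\Fr^2)=\eta(\iota)\,(j_*\xi)(\tau)$.

This identity holds at every place above $\fq$, with the same sign $\eta(\iota)$. The extension $H[\fq]/K$ is abelian, so every $G_K$-conjugate of $\tau$ maps to $\sigma$. The prime $\fq$ splits completely in $H/K$, so the localization of a corestriction at $\fq$ is the sum of the localizations at the places of $H$ above it. Summing, we obtain $c(\Fr^2)=\eta(\iota)\,c_\fq(\tau)$. The class $c$ is unramified and non-zero at $\fq$, and $G_{K_\fq}$ acts trivially on $V$. Hence $c_\fq(\tau)\neq0$.
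\end{proof}

\begin{prop}\label{P:dual}
We have $\Sel^*=0$.
\end{prop}
\begin{proof}
Suppose that $0\neq s\in\Sel^*$. By \eqref{E:c} and Lemma~\ref{L:generic}\,(1), the classes $c$ and $s$ restrict to non-zero homomorphisms on $G_M$. For $g\in G_M$ we have
\[c((\iota g)^2)=c(\iota g\iota^{-1})+c(g).\]
Under conjugation by $G_K$, the two homomorphisms on the right transform by the characters $\eta\chi$ and $\eta\chi^{-1}$. These are distinct, because $m$ is even and so $\chi^2\neq1$. Therefore $g\mapsto c((\iota g)^2)$ is a non-zero homomorphism on $G_M$. This argument is valid for $p=2$, and it applies equally to $s$.

A group is not the union of two proper subgroups. So there is $g\in G_M$ with $c((\iota g)^2)\neq0$ and $s((\iota g)^2)\neq0$. Let $M'\supset M$ be a finite Galois extension of $F$ such that $c$ and $s$ vanish on $G_{M'}$. By the Chebotarev density theorem, there is a prime $\fq\notin S\cup\{\fl\}$, unramified in $M'$, whose Frobenius class in $\Gal(M'/F)$ is that of $\iota g$. Both $c$ and $s$ are then unramified and non-zero at $\fq$.

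Let $c_\fq$ be the class of Lemma~\ref{L:Kolyvagin}. Local duality is a perfect pairing between the one-dimensional $k'$-spaces $H^1(K_\fq,V)/H^1_{\mathrm{ur}}(K_\fq,V)$ and $H^1_{\mathrm{ur}}(K_\fq,V^*)$. After multiplying $s$ by an element of $k'$, we may thus assume that $c_\fq$ and $s$ pair non-trivially at $\fq$. They pair trivially at all other places. This contradicts the reciprocity law for the Brauer group of $K$.
\end{proof}

Combining \eqref{E:c} with Propositions~\ref{P:Euler} and~\ref{P:dual}, we obtain the basic inequality.

\begin{thm}\label{T:step}
In the situation of \S\ref{SS:setup}, we have $h_\Sigma(A')\geq h_\Sigma(A)+\frac1{2d}\log\deg\psi$.
\end{thm}

\section{Proof of Theorems A and B}\label{S:proof}
\subsection{}
Let $\cO$ be the ring of integers of a number field. We say that an abelian variety $A$ with $\cO$-action is \emph{stably optimal over $\cO$} if there is a homomorphism $\varphi\colon\Jst\to A$ such that $\varphi H_1(\Jst)$ generates the $\cO$-module $H_1(A)$. Such an $A$ is a quotient of a power of $\Jst$. For $\cO=\Z$ the condition says that $\varphi$ is surjective with connected kernel.

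\begin{thm}\label{T:main}
Let $A$ be stably optimal over $\cO$. Let $A''\xrightarrow{\psi}A'\to A$ be $\cO$-linear isogenies such that the kernel of the composite is a cyclic $\cO$-module. Then
\[h_\Sigma(A'')\geq h_\Sigma(A')+\frac1{2d}\log\deg\psi.\]
\end{thm}
\begin{proof}
Identify the homology groups with lattices $\Lambda''\subset\Lambda'\subset\Lambda=H_1(A)$, so that $\Lambda/\Lambda''\simeq\cO/\fa$ for an ideal $\fa$. Every $\cO$-submodule of the cyclic module $\ker\psi$ is obtained from it by multiplication by an ideal, so it is stable under $G_F$. We may therefore factor $\psi$ into isogenies with simple kernels, and it suffices to treat the case $\Lambda'/\Lambda''\simeq\cO/\lambda$ with $\lambda$ maximal.

Then $\Lambda/\Lambda'\simeq\cO/\fa\lambda^{-1}$. Choose $\alpha\in\fa\lambda^{-1}\smallsetminus\fa$. As $\alpha\Lambda\subset\Lambda'$, the homomorphism $\alpha\varphi$ lifts to $\varphi'\colon\Jst\to A'$. If $\varphi'$ factored through $\psi$, the $\cO$-module $\Lambda''$ would contain $\alpha\varphi H_1(\Jst)$, and hence $\alpha\Lambda$. This is impossible since $\alpha\notin\fa$. So Theorem~\ref{T:step} applies to $\psi$ and $\varphi'$.
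\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The inequality is the case $\cO=\Z$, $A'=A=E$ of Theorem~\ref{T:main}. Every curve $E'$ which is $F$-isogenous to $E$ admits an isogeny $E'\to E$ with cyclic kernel. Its degree exceeds $1$ unless $E'\simeq E$, so $E$ is the unique minimum of $h_\Sigma$.
\end{proof}

\begin{cor}\label{C:classical}
Let $E_0$ be an elliptic curve which is a quotient of $J$ with connected kernel, and let $E$ be the curve in its isogeny class which minimizes $h_\Sigma$. There is an isogeny $E\to E_0$ whose degree divides the order of the Shimura subgroup. In particular, all prime factors of this degree divide the integer $N_0$ of Lemma~\ref{L:stable}.
\end{cor}
\begin{proof}
The map $\Jst\to E_0$ factors as a quotient with connected kernel followed by an isogeny. By Theorem~\ref{T:A} the intermediate curve is $E$, and $H_1(E_0)/H_1(E)$ is a quotient of $H_1(J)/H_1(\Jst)$.
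\end{proof}

\begin{cor}\label{C:RM}
Let $A$ be stably optimal over $\cO$, of dimension equal to the rank of $\cO$. If $A'$ is $\cO$-linearly isogenous to $A$, then $h_\Sigma(A')\geq h_\Sigma(A)$. Equality holds if and only if $A'\otimes_\cO\fb\simeq A$ for some fractional ideal $\fb$.
\end{cor}
\begin{proof}
The $\cO$-modules $H_1(A')$ and $\Lie\cA'$ are projective of ranks $2$ and $d$. For an integral ideal $\fb$, the isogeny $A'\otimes_\cO\fb\to A'$ thus has degree $(\Nm\fb)^2$, and its cokernel on Lie algebras has order $(\Nm\fb)^d$. Also $\Phi_v(A'\otimes_\cO\fb)=\Phi_v(A')\otimes_\cO\fb$ has order $c_v(A')$. By \eqref{E:height}, tensoring with a fractional ideal does not change $h_\Sigma$.

Now identify $H_1(A')$ with a sublattice of $H_1(A)$. Since these modules have rank $2$, there is a fractional ideal $\fb$ such that $\fb H_1(A')\subset H_1(A)$ with cyclic quotient. Apply Theorem~\ref{T:main} to $A'\otimes_\cO\fb\to A$.
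\end{proof}

\subsection{}
We turn to \'etale isogenies.

\begin{proof}[Proof of Theorem~\ref{T:B}]
(1) Let $\psi\colon A'\to A=\Jst$ be \'etale with cyclic kernel, so that $C(\psi)=0$. For $v\in\Sigma$ the reduction is purely toric, and $\Phi_v$ is functorially a quotient of the cocharacter group of the torus. The induced isogeny of tori has degree at most $\deg\psi$. So the cokernel of $\Phi_v(A')\to\Phi_v(A)$ has order at most $\deg\psi$, and $c_v(A)/c_v(A')\leq\deg\psi$. Theorem~\ref{T:main} and \eqref{E:height} now give
\[\log\deg\psi\leq(\#\Sigma-d)\log\deg\psi.\]
If $\#\Sigma\leq d$, this forces $\deg\psi=1$. For the second assertion, pull back $J'\to J$ to $\Jst$ and use Lemma~\ref{L:pullback}.

(2) Let $D$ be the product of the primes in $\Sigma$. As $B$ is a division algebra over $\Q$, we have $\#\Sigma\geq2$. Choose an integer $b$ with $27b\equiv1\pmod D$, and consider the curves
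\begin{align*}
E_1&\colon y^2+xy+by=x^3,\\
E_2&\colon y^2+xy+by=x^3-5bx-b(1+7b).
\end{align*}
Their discriminants are $b^3(1-27b)$ and $b(1-27b)^3$, and their Weierstrass invariants $c_4$ are $1-24b$ and $1+216b$. In each case the discriminant is prime to $c_4$, so both equations are minimal and semistable. By V\'elu's formulas \cite{Vel}, $E_2$ is the quotient of $E_1$ by the point $(0,0)$ of order $3$, and the isogeny $E_1\to E_2$ preserves the standard invariant differentials. It is therefore \'etale. For $v\in\Sigma$ we have $c_v(E_2)=3c_v(E_1)$. By \eqref{E:height},
\begin{equation}\label{E:example}
2\,(h_\Sigma(E_1)-h_\Sigma(E_2))=(\#\Sigma-1)\log3>0.
\end{equation}

The conductor of $E_1$ has the form $D\fm$ with $\fm$ prime to $D$. By the modularity of semistable curves \cite{Wil,TW}, the Jacquet--Langlands correspondence and Faltings' isogeny theorem, $E_1$ is a quotient of the Jacobian $J$ of level $\fm$. Let $E$ be the stably optimal curve in its class. By \cite[Theorem 2.3]{Ste}, the class contains a curve $E_{\min}$ which admits an \'etale isogeny onto every curve of the class. An \'etale isogeny of elliptic curves has cyclic kernel, since multiplication by an integer greater than $1$ is not \'etale.

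Suppose that $E\simeq E_{\min}$. Then there is an \'etale composite $E\to E_1\to E_2$, and its dual $E_2\to E_1\to E$ has cyclic kernel. Theorem~\ref{T:main} gives $h_\Sigma(E_2)>h_\Sigma(E_1)$, contrary to \eqref{E:example}. So the \'etale isogeny $E_{\min}\to E$ has degree greater than $1$. As $\Jst\to E$ has connected kernel, the fibre product $E_{\min}\times_E\Jst$ is connected. By Lemma~\ref{L:pullback}, its projection to $\Jst$ is the required isogeny.
\end{proof}

\begin{ex}
Let $F=\Q$, $\Sigma=\{2,7\}$ and $\fm=1$. The curve $X$ has genus one, and $J$ is the curve $14A2$ of Cremona's tables \cite{Cre}, by \cite[\S3]{GR}. The curve of least Faltings height in the class is $14A4$. For each curve $E'$ of the class, let $n(E')$ be the degree of the \'etale isogeny from $14A4$ onto it. Then $\exp(-2h_\Sigma(E'))$ is proportional to $c_2c_7/n$, whose values are as follows.
\[\begin{array}{c|cccccc}
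E'&14A1&14A2&14A3&14A4&14A5&14A6\\\hline
(c_2,c_7)&(6,3)&(3,6)&(18,1)&(2,1)&(9,2)&(1,2)\\
n&3&6&9&1&18&2\\
c_2c_7/n&6&3&2&2&1&1
\end{array}\]
Theorem~\ref{T:A} gives $\Jst\simeq14A1$. So already in this case the stably optimal curve differs both from $J$ and from the curve of least Faltings height.
\end{ex}

\end{document}
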